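# A 3/2-robust algorithm for scheduling on an unknown number of machines

Claude

*Autonomous unpublished manuscript*

## Abstract

In scheduling on an unknown number of machines, $n$ jobs must first be packed into $b$ bags. Only then is the number $m\le b$ of identical machines announced, and the bags are scheduled without being opened. A packing is $\rho$-robust if, for every $m$, it admits a makespan of at most $\rho$ times the optimal makespan of the individual jobs. Stein and Zhong proved that the best factor for arbitrary jobs lies between $4/3$ and $5/3$.

Our main result is a $3/2$-robust algorithm for arbitrary jobs and every $b$. To our knowledge, this is the first improvement of the upper bound. It halves the gap but does not close it. Both stages are greedy and run in polynomial time.

## 1 Introduction

Stein and Zhong [9] introduced a two-stage problem in which the jobs are known from the start but the number of machines is not. A typical application is a computation that has to be cut into a limited number of indivisible units before it is sent to a shared cluster. The same units must then work well however many machines turn out to be free.

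Bags of equal size are a poor answer. They are perfect for $m=b$, but if one machine is missing, two bags must share a machine and the makespan doubles. A good packing therefore needs deliberately uneven bags. The ideal sizes are known for arbitrarily divisible work. The difficulty is to get close to them with indivisible jobs, some of which may fill a whole machine.

### 1.1 Formal definitions

The input of the first stage is an integer $b\ge1$ and processing times $p_1,\dots,p_n\ge0$ with sum $P>0$. The output is a partition of the jobs into $b$ bags. The *size* $a_i$ of bag $i$ is the total processing time of its jobs.

In the second stage we learn $m\in\{1,\dots,b\}$ and assign each bag to one of $m$ identical machines. The *makespan* is the largest total size on one machine. Let $\mathrm{OPT}_m$ be the optimal makespan on $m$ machines when the jobs may be assigned individually. An algorithm is *$\rho$-robust* if its makespan is at most $\rho\cdot\mathrm{OPT}_m$ for every input and every $m$.

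Following Eberle et al. [4], we speak of *sand* for infinitesimal jobs, *bricks* for equal jobs, and *rocks* for arbitrary jobs.

### 1.2 Previous results

Stein and Zhong [9] gave a $(5/3+\varepsilon)$-robust algorithm for rocks and a lower bound of $4/3$. For the lower bound, take six unit jobs and $b=3$. A bag with three jobs gives ratio at least $3/2$ for $m=3$, and three equal bags give ratio $4/3$ for $m=2$.

Eberle et al. [4] proved that the optimal factor is $(1+\sqrt2)/2$ for sand and $4/3$ for bricks. The gap for rocks stayed open. The recent paper of Buchem, Megow and Weber [3], which studies total completion time, still quotes $5/3+\varepsilon$ for the makespan. Variants with a random number of machines [2, 6] and with predictions [1] have also been studied.

Eberle et al. [4] also introduced the model in which the machines have arbitrary unknown speeds. In that model, Minařík and Sgall [8] gave a $1.6$-robust algorithm for bricks and an algorithm for relatively small jobs, called pebbles. They do not treat rocks on identical machines.

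### 1.3 Our results

**Rocks.** We give a deterministic polynomial-time $3/2$-robust algorithm (Theorem 3.10). Its second stage is the LPT rule of Graham [7], and neither stage needs an approximation scheme. The optimal factor thus lies in $[4/3,3/2]$. We do not determine its exact value.

**Techniques.** We build on two ideas of Minařík and Sgall [8]. The first is to extract from a greedy second stage a sufficient condition on the sorted bag sizes, and then to fill the bags greedily subject to this condition. The second is to account for large indivisible jobs by integral *coins* and the pigeonhole principle, which can show more than a volume argument.

Our condition consists of *caps* on the sorted bag sizes. Linearly decreasing sizes and the pairing of bags in opposite order come from the analysis of sand in [4, 9]. Keeping loads below an uneven profile is also a familiar device in online scheduling, see e.g. [5].

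Two further ideas are needed. The algorithm for pebbles in [8] may waste almost a whole job in each bag, which is too much here. We attach the caps to *positions in the sorted order* rather than to bags. This roughly halves the waste where the caps decrease. We also let a very large job exceed its linear cap, and we pay for this by lowering the later caps.

**Structure of the paper.** Section 2 contains the normalization and the sufficient condition. The algorithm and its analysis are in Section 3.

## 2 Preliminaries

Jobs and bags are always numbered in non-increasing order of size. By adding jobs of size zero we may assume $n>2b$.

Let $L$ be the largest of the numbers
$$\frac Pb,\qquad p_1,\qquad 3p_{2b+1},\qquad \min\{3p_j,\;p_j+p_{2b+1-j}\}\quad\text{for } b<j\le 2b .$$
These are standard lower bounds on $\mathrm{OPT}_b$. To check the last one, consider a schedule of the $j$ largest jobs. Either some machine has three of them, or at least $2(j-b)$ of them are scheduled in pairs. In the second case some paired job has index at most $2b+1-j$.

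We scale the instance so that $L=6$. This has two consequences.

- We have $P\le6b$, $p_1\le6$ and $p_{b+1}\le3$. The last bound comes from $j=b+1$.
- The jobs larger than $2$ fit on $b$ machines with makespan at most $6$. Indeed, there are at most $2b$ of them, and each such job $j>b$ can share a machine with job $2b+1-j$.

For $m\le b$ we compare our schedule with
$$T_m=\max\{6,\;P/m,\;2p_{m+1}\}\le\mathrm{OPT}_m .$$

The second stage is the following algorithm.

> **Algorithm LPT**
>
> **Input:** bag sizes $a_1\ge\dots\ge a_b$; number of machines $m$
>
> 1. For $j=1,\dots,b$, assign bag $j$ to a machine with the smallest current load.

**Theorem 2.1.** *Let $a_1\le9$. Suppose that $m\le3$, or that every $j$ with $m<j\le\min\{2m,b\}$ and $a_j>T_m/2$ satisfies*
$$a_j+a_{2m+1-j}\le\tfrac32T_m .$$
*Then LPT has makespan at most $\frac32T_m$.*

*Proof.* Let $x$ be the smallest load just before bag $j$ is assigned. We show that $x+a_j\le\frac32T_m$.

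If $j\le m$, then $x=0$ and $a_j\le9\le\frac32T_m$. If $a_j\le T_m/2$, it suffices to note that $x\le P/m\le T_m$. This covers all $j>2m$, because $a_j\le P/j$. So let $m<j\le2m$ and $a_j>T_m/2$.

For $m\le3$ we use $x\le(P-a_j)/m$ and $a_j\le P/(m+1)$. They give
$$x+a_j\le\frac{2m}{m+1}\cdot\frac Pm\le\frac32T_m .$$

For $m\ge 4$, consider the $j-m$ distinct machines that received bags $2m+1-j,\dots,m$. Only $j-m-1$ further bags have been assigned, so one of these machines still holds a single bag. Hence $x\le a_{2m+1-j}$, and the assumption applies. ∎

This already handles $b\le3$, where we form the bags by applying LPT to the jobs. Each of the first $b$ jobs goes to a bag of size zero. Each later job has size at most $3$ and joins a bag of size at most $P/b\le6$. Thus $a_1\le9$, and Theorem 2.1 applies to every $m$.

## 3 Rocks

From now on $b\ge4$. The proof has the following parts.

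- We define the caps and a greedy algorithm that respects them.
- We show that the algorithm places every job. If the first job that does not fit is larger than $2$, we obtain a contradiction by counting coins. Otherwise we obtain one by measuring the volume of the bags.
- We show that bags respecting the caps satisfy the condition of Theorem 2.1.

### 3.1 First stage algorithm Rocks

Let $Q=\max\{4,P/6\}$, so that $4\le Q\le b$ and $P\le6Q$. For $i=1,\dots,b$ define
$$\ell_i=12-\frac{8i-4}{Q},\qquad e_i=\max\bigl(\{0\}\cup\{p_k-\ell_k:k<i\}\bigr),$$
$$c_i=\max\bigl\{\,p_i,\;3,\;\min\{9,\;\ell_i-e_i\}\,\bigr\}.$$
Here $\ell_i$ is the linear profile, $e_i$ is the largest excess of an earlier job over this profile, and $c_i$ is the *cap* of position $i$. The sequence $e_i$ is non-decreasing, and the sequence $c_i$ is non-increasing. Since $\ell_1\ge11$, we have $c_1=9$.

A packing *respects the caps* if its $i$th largest bag has size at most $c_i$ for every $i$.

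> **Algorithm Rocks**
>
> **Input:** processing times $p_1\ge\dots\ge p_n$; number of bags $b$
>
> 1. Compute the caps $c_1,\dots,c_b$.
> 2. Put each of the jobs $1,\dots,b$ into its own bag.
> 3. For $j=b+1,\dots,n$, add job $j$ to any bag such that, after re-sorting the bags, the packing respects the caps. If there is no such bag, fail.

The packing after Step 2 respects the caps, and bags only grow afterwards. Hence
$$p_i\le a_i\le c_i\qquad\text{for all } i$$
throughout Step 3.

For an example, let $b=Q=8$ and $p_1\le4$. The caps are $9,\ 9,\ 9,\ 8.5,\ 7.5,\ 6.5,\ 5.5,\ 4.5$. Suppose that the three smallest bags have sizes $6,4,3$ and that the next job has size $2$. None of these bags can take the job and stay in its position. Nevertheless, the job can be added to the smallest bag, because the sorted sizes become $6,5,4$.

### 3.2 Barriers

In Sections 3.2–3.4 we assume that the algorithm fails on a job of size $y$, and $a_1\ge\dots\ge a_b$ are the bag sizes at that moment. Note that $0<y\le p_{b+1}\le3$. We will prove that
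$$y+\sum_{i=1}^b a_i>6Q, \tag{3.1}$$
which contradicts $P\le6Q$.

**Observation 3.1.** *If $a_j+y\le9$, then there is an index $i$ with $2\le i\le j$ such that $c_i<a_j+y$ and $c_i<a_{i-1}$. In particular, $a_1>9-y$.*

*Proof.* Add the job to bag $j$ and re-sort, so that this bag moves to a position $r\le j$. Only the positions $i\in\{r,\dots,j\}$ change. The new size at such a position is $\min\{a_{i-1},a_j+y\}$, where $a_0=\infty$. One of these sizes exceeds its cap, and it is not the first one, as $c_1=9$. ∎

We call such an index $i$ a *barrier* for bag $j$. A barrier has $c_i<9$, and therefore $c_i\ge\ell_i-e_i$.

A barrier shows that many bags are large. To quantify this, define the decreasing function
$$g(w)=\frac{Q(12-w)}{8}-\frac12,\qquad\text{which satisfies}\quad g(\ell_i)=i-1 .$$

**Lemma 3.2.** *Let $a_j+y\le z\le9$, and suppose that $z\ge6$ or $e_j=0$. Then there is an index $k<j$ with $a_k>3$ and $k\ge g(\min\{a_k,z\})$.*

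*Proof.* Let $i$ be a barrier for bag $j$. Every $k<i$ satisfies $a_k>c_i\ge3$.

If $c_i\ge\ell_i$, take $k=i-1$. Then $\min\{a_k,z\}>c_i\ge\ell_i$ and $g(\ell_i)=k$.

If $c_i<\ell_i$, then $e_j\ge e_i>0$, and so $z\ge6$. Take $k<i$ with $p_k>\ell_k$. Since $p_k\le a_k$ and $p_k\le6$, we have $\min\{a_k,z\}>\ell_k$, and $g(\ell_k)=k-1$. ∎

### 3.3 Large jobs and coins

If $y>2$, a machine of capacity $6$ holds at most two of the jobs seen so far. Counting with coins then shows that every nearly full bag is matched by a bag containing just one small job.

**Lemma 3.3.** *If $y>2$, then (3.1) holds.*

*Proof.* Consider the packed jobs together with the failing job. All of them have size at least $y$. Give two coins to each job larger than $6-y$ and one coin to each other job.

These jobs fit on $b$ machines with makespan $6$, with at most two jobs on each machine. A job with two coins is alone on its machine. Thus there are at most $2b$ coins in total, and at most $2b-1$ of them are in the bags.

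Every bag has at least one coin. Since $2y>6-y$, the bags with exactly one coin are precisely those of size at most $6-y$. Let $D$ be their number.

A bag with at most two coins has size at most $9-y$. Indeed, it contains either one job, of size at most $6$, or two jobs, of sizes at most $6-y$ and $3$. Let $A$ be the number of bags larger than $9-y$. Each of them has at least three coins. Hence $2b+A-D\le2b-1$, that is,
$$D\ge A+1 .$$

We apply Lemma 3.2 twice.

- For $j=b-D+1$ and $z=6$, it gives $k\le b-D$ with $k\ge g(v)$, where $v=\min\{a_k,6\}\in[3,6]$.
- For $j=A+1$ and $z=9$, it gives $k'\le A$ with $k'\ge g(t)$, where $t=\min\{a_{k'},9\}>9-y\ge v$.

The first $b-D$ bags have total size at least $kv+k'(t-v)$. Each of the last $D\ge k'+1$ bags has size at least $y$.

Put $u=\max\{t,7\}\in[7,9]$. Then $k'\ge g(u)$ and $t+y\ge u+2$. We obtain
$$
\begin{aligned}
y+\sum_i a_i&\ge kv+k'(t+y-v)+2y\\
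&>v\,g(v)+(u+2-v)\,g(u)+4\\
&=\frac Q8\Bigl(v(12-v)+(u+2-v)(12-u)\Bigr)+3-\frac u2 .
\end{aligned}
$$
The expression in the large parentheses is concave in each of $v$ and $u$ separately, so it is minimized at a corner of $[3,6]\times[7,9]$. Its values at $(v,u)=(3,7),(3,9),(6,7),(6,9)$ are $57,51,51,51$. The last line is therefore at least
$$\frac{51Q}8-\frac32=6Q+\frac{3(Q-4)}8\ge6Q .$$
∎

### 3.4 Small jobs and volume

Now let $y\le2$. We measure the bags level by level. Let $h(w)$ be the number of bags of size at least $w$, so that
$$\sum_i a_i=\int_0^\infty h .$$
Call a level $w$ *good* if $h(w)\ge g(w)$. A *successor* of $x$ is a good level $w\in(x,x+2]$ that is a bag size or equals $x+2$.

**Observation 3.4.** *Let $x\le7$. If $x\ge4$, or if $x\ge a_i$ for some $i$ with $e_i=0$, then $x$ has a successor.*

*Proof.* If all bags are larger than $x$, then $x\ge4$. In this case $w=\min\{a_b,x+2\}$ satisfies $h(w)=b\ge Q>g(4)>g(w)$.

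Otherwise, let $j$ be the first index with $a_j\le x$. Lemma 3.2 applies with $z=x+2$ and gives an index $k<j$. Then $w=\min\{a_k,x+2\}$ is larger than $x$, and $h(w)\ge k\ge g(w)$. ∎

We first treat the low levels, which are the ones affected by the lowered caps. Let
$$\varphi(d)=\begin{cases}d/4&\text{for } d\le1,\\ (d+1)^2/16&\text{for } d\ge1 .\end{cases}$$
For all $d$ and all $e\ge0$ we have
$$(d-e)(1+e)\le4\varphi(d). \tag{3.2}$$
For $d\le1$ this follows by expanding the product. For $d\ge1$ it is the inequality $\alpha\beta\le(\alpha+\beta)^2/4$.

**Lemma 3.5.** *There is a level $v=4+d\in[3,6]$ such that every $x\in[v,7]$ has a successor and*
$$\int_0^v h\ \ge\ vQ-Q\varphi(d)-1 .$$

*Proof.* Let $q=\lceil Q\rceil\le b$. If $a_q\ge4$, then $v=4$ works.

Otherwise let $i\le q$ be a barrier for bag $q$. Then $3\le c_i<a_q+2<6$. Consequently, $h\ge Q$ at all levels up to $c_i-2$, and $h\ge i-1$ at all levels up to $c_i$.

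**Case 1:** $e_i=0$. Take $v=c_i$. Since $a_i\le v$, the successors exist by Observation 3.4. We have $v\ge\ell_i$, so $i-1\ge g(v)$ and
$$\int_0^v h\ge(v-2)Q+2g(v)=vQ-\frac{Qd}4-1 .$$
The claim follows from (3.2) with $e=0$.

**Case 2:** $e=e_i>0$. Choose $k<i$ with $p_k=\ell_k+e$, and take $v=p_k\le6$. Let $R=Q-k$, which is positive because $k\le q-1$. By the definition of $\ell_k$,
$$d-e=\ell_k-4=\frac{8R+4}{Q} .$$
In particular $v>4$, so the successors exist. Moreover, $8R/Q<d\le2$.

Let $x=\ell_i-e$. Then $x\le c_i$ and $v-x=2e+8(i-k)/Q$. The deficit $Q-h$ is at most

- $0$ at levels up to $x-2$,
- $Q-i+1=R-(i-k-1)$ at levels in $(x-2,x]$,
- $R$ at levels in $(x,v]$, because $a_k\ge p_k=v$.

These three bounds are non-negative. Hence
$$
\begin{aligned}
\int_0^v(Q-h)&\le2\bigl(R-(i-k-1)\bigr)+\Bigl(2e+\frac{8(i-k)}Q\Bigr)R\\
&=2R(1+e)+2-(i-k)\Bigl(2-\frac{8R}Q\Bigr)\\
&\le\Bigl(\frac{Q(d-e)}4-1\Bigr)(1+e)+2 .
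\end{aligned}
$$
By (3.2), this is at most $Q\varphi(d)+1$. ∎

Above $v$, the good levels are at most $2$ apart. This alone gives only $h(x)\ge g(x+2)$ at each level $x$. The next lemma shows that, on average over an interval of length $2$, we lose a shift of $1$ instead of $2$. This is the gain from re-sorting.

**Lemma 3.6.** *Let $v$ be as in Lemma 3.5 and let $x\ge v$.*

1. *If $x\le5$, then $\int_x^{x+2}h\ge2g(x+2)$.*
2. *If $5\le x<7$, then $\int_x^\infty h>(7-x)\,g(7)+2-y$.*

*Proof.* Let $z=\min\{x+2,7\}$. Start at $x$ and repeatedly move to a successor. Each move reaches a larger bag size or advances by $2$, so after finitely many moves we reach a level at least $z$.

Let the last move go from $w$ to $w'$. Then $x\le w<z\le w'\le w+2$. The level $w'$ is good, and $w$ is good unless $w=x$. Since $h$ is non-increasing,
$$
\begin{aligned}
\int_x^z h&\ge(w-x)\,g(w)+(z-w)\,g(w')\\
&=(z-x)\,g(z)+\frac Q8(z-w)\bigl((w-x)-(w'-z)\bigr).
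\end{aligned}\tag{3.3}
$$
If $z=x+2$, then $w'-z\le w-x$, and the first claim follows.

For the second claim we have $z=7$ and $w'<9$. Since $h(w')\ge g(9)\ge1$, the largest bag has size at least $w'$. Thus
$$\int_7^\infty h\ge(w'-7)\,g(w')+(a_1-w')=a_1-7+(w'-7)\bigl(g(w')-1\bigr).$$
We add this to (3.3) and drop the non-negative term containing $w-x$. This gives
$$\int_x^\infty h\ge(7-x)\,g(7)+a_1-7+(w'-7)\Bigl(g(w')-1-\frac{Q(7-w)}8\Bigr).$$
The last factor equals $Q\bigl(5-(w'-w)\bigr)/8-3/2$, which is at least $3(Q-4)/8\ge0$. Finally, $a_1-7>2-y$ by Observation 3.1. ∎

**Lemma 3.7.** *If $y\le2$, then (3.1) holds.*

*Proof.* Take $v=4+d$ from Lemma 3.5, and note that $g(7)=5Q/8-1/2$.

If $1\le d\le2$, we apply the second part of Lemma 3.6 at $v$:
$$
\begin{aligned}
y+\sum_i a_i&>(4+d)Q-\frac{Q(d+1)^2}{16}-1+(3-d)\,g(7)+2\\
&=6Q+\frac{Q(d-1)(3-d)}{16}+\frac{d-1}2\ \ge\ 6Q .
\end{aligned}
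$$

If $-1\le d<1$, we apply the first part at $v$ and the second part at $v+2$:
$$
\begin{aligned}
y+\sum_i a_i&>(4+d)Q-\frac{Qd}4-1+2g(6+d)+(1-d)\,g(7)+2\\
&=6Q+\frac{(1-d)(Q-4)}8\ \ge\ 6Q .
\end{aligned}
$$
∎

Lemmata 3.3 and 3.7 show that a failure would contradict $P\le6Q$. We have proved the following.

**Theorem 3.8.** *Algorithm Rocks packs all the jobs, and the resulting bags respect the caps.* ∎

### 3.5 Second stage

**Theorem 3.9.** *If the bags respect the caps, then for every $m\le b$, LPT has makespan at most $\frac32T_m$.*

*Proof.* We verify the assumptions of Theorem 2.1. We have $a_1\le c_1=9$, so we may assume $m\ge4$. Then
$$T_m\ge\frac{6Q}m .$$
For $Q=P/6$ this is the bound $T_m\ge P/m$. For $Q=4$ it follows from $T_m\ge6$.

Let $m<j\le\min\{2m,b\}$ with $a_j>T_m/2$, and put $i=2m+1-j<j$. Since $T_m/2\ge\max\{3,p_{m+1}\}\ge\max\{3,p_j\}$, the cap $c_j$ is given by its third term. Hence
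$$3<a_j\le\ell_j-e_j .$$

Next we bound the three terms of $c_i$. We have $p_i\le\ell_i+e_j$ by the definition of $e_j$. We also have $3<\ell_j<\ell_i$ and $\ell_i-e_i\le\ell_i$. Thus $a_i\le c_i\le\ell_i+e_j$, and
$$a_i+a_j\le\ell_i+\ell_j=24-\frac{16m}Q\le\frac{9Q}m\le\frac32T_m .$$
The middle inequality is equivalent to $(4m-3Q)^2\ge0$. ∎

The caps are explicit, and Step 3 tries at most $b$ bags for each job, so both stages run in polynomial time. The case $b\le3$ was handled in Section 2, and $T_m\le\mathrm{OPT}_m$. Theorems 3.8 and 3.9 therefore give our main result.

**Theorem 3.10.** *For arbitrary jobs and any number $b$ of bags, there is a deterministic polynomial-time $3/2$-robust algorithm for scheduling on an unknown number $m\le b$ of identical machines.* ∎

## Conclusions

A gap remains between the lower bound of $4/3$ and our upper bound of $3/2$. The analysis of Algorithm Rocks is tight for every $b\ge4$. On $2b$ jobs of size $3$, the last cap is $4+4/b<6$. Some bag therefore receives three jobs, and the ratio for $m=b$ is $3/2$.

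Any further improvement also needs a stronger bound on the optimum than $T_m$. For $b=2m+1$ and $2m+1$ equal jobs, the ratio $\mathrm{OPT}_m/T_m$ tends to $3/2$ as $m$ grows.

The main open question is whether the factor $4/3$, which is optimal for bricks, can also be achieved for rocks.

## References

[1] E. Balkanski, T. Ou, C. Stein, and H.-T. Wei. Scheduling with speed predictions. arXiv:2205.01247, 2022.

[2] M. Buchem, F. Eberle, H. K. Kasuya Rosado, K. Schewior, and A. Wiese. Scheduling on a stochastic number of machines. In *APPROX/RANDOM 2024*, LIPIcs 317, article 14.

[3] M. Buchem, N. Megow, and M. Weber. Speed-robust scheduling for total completion time. arXiv:2611.20795, 2026.

[4] F. Eberle, R. Hoeksma, N. Megow, L. Nölke, K. Schewior, and B. Simon. Speed-robust scheduling: sand, bricks, and rocks. *Mathematical Programming*, 197, 2023. arXiv:2011.05181.

[5] M. Englert, D. Özmen, and M. Westermann. The power of reordering for online minimum makespan scheduling. *SIAM Journal on Computing*, 43(3), 2014.

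[6] L. Epstein and A. Levin. Efficient approximation schemes for scheduling on a stochastic number of machines. In *STACS 2025*, LIPIcs 327, article 31.

[7] R. L. Graham. Bounds on multiprocessing timing anomalies. *SIAM Journal on Applied Mathematics*, 17(2):416–429, 1969.

[8] J. Minařík and J. Sgall. Speed-robust scheduling revisited. In *APPROX/RANDOM 2024*, LIPIcs 317, article 8. arXiv:2407.11670.

[9] C. Stein and M. Zhong. Scheduling when you do not know the number of machines. *ACM Transactions on Algorithms*, 16(1), 2020.
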